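\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title[Automorphisms of complete intersections]{On solvability of the automorphism group\\ of a complete intersection in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, the automorphism group of a finite-dimensional complete intersection has solvable unity component. This was conjectured by Halperin and proved by Schulze and Perepechko. We extend the theorem to every characteristic~$p$. For a local complete intersection $S$, the unity component has a representation with solvable kernel whose dimension is at most the exponent of $p$ in $\dim S$. In particular, it is solvable unless $p^2$ divides $\dim S$. Both bounds are sharp. We also obtain a sharp form of Schulze's criterion for ideals of multiplicity prime to~$p$.
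\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $\K$ of characteristic $p\ge0$, and let $\mm$ be the maximal ideal of $R=\K[\![x_1,\ldots,x_n]\!]$. Unless stated otherwise, $S=R/I$ is a local algebra of finite dimension, with $I\subset\mm^l$ for some $l\ge2$. Put
\[
 \delta=\dim(I/\mm I)-n\ge0 .
\]
The algebra $S$ is a \emph{complete intersection} if $\delta=0$ and an \emph{almost complete intersection} if $\delta=1$. We regard $\Aut S$ as a reduced closed subgroup of $\GL(S)$ and write $G$ for its unity component.

In characteristic zero the number of relations controls the solvability of $G$.

\begin{theo}[Schulze, \cite{Schulze}]\label{schulze}
If $p=0$ and $\delta<l-1$, then $G$ is solvable.
\end{theo}

The case $\delta=0$ is the local part of the following statement, which S.~Halperin conjectured. H.~Kraft and C.~Procesi \cite{KP} had proved it for homogeneous relations, and A.~Perepechko completed the proof.

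\begin{theo}[Schulze \cite{Schulze}, Perepechko \cite{Per}]\label{halperin}
Let $p=0$. If $\K[x_1,\ldots,x_n]/(f_1,\ldots,f_n)$ is finite-dimensional, then its automorphism group has solvable unity component.
\end{theo}

Perepechko also classified the algebras with $\delta=l-1$ and non-solvable $G$. From this he deduced S.~S.-T.~Yau's theorem \cite{Yau} on the solvability of the derivation algebra of the moduli algebra of an isolated hypersurface singularity.

These results fail for $p>0$, since $\GL_2$ acts on $\K[x,y]/(x^p,y^p)$. The proofs in \cite{Schulze,Per} rest on the Levi decomposition and on complete reducibility, neither of which is then available. The closest earlier result that we know in positive characteristic is due to D.~Das \cite{Das}: the group $G$ is solvable if $I$ is homogeneous and its component of lowest degree $d$, where $2<d<p$, contains a non-singular form. Our main theorem needs no grading and no bound on~$p$.

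\begin{theo}\label{main}
Let $p>0$, let $S$ be a local complete intersection, and let $q$ be the least power of $p$ with $q\ge l$. Then $G$ has a representation $M$ with solvable kernel such that
\[
 q^{\dim M}\ \text{ divides }\ \dim S .
\]
In particular, $G$ is solvable unless $q^2$ divides $\dim S$.
\end{theo}

The module $M$ is an explicit submodule of $I/\mm I$; see Definition~\ref{defM}. For $p=0$ the same proof gives $M=0$ and so recovers Theorem~\ref{halperin}. The non-local form of Theorem~\ref{main} is Corollary~\ref{global}.

The theorem is optimal for every dimension and every semisimple group. For a connected semisimple group $H$, let $d(H)$ be the least dimension of a representation of $H$ with finite kernel.

\begin{corollary}\label{optimal}
Let $p>0$ and $N\ge1$.
\begin{enumerate}
\item The group $G$ is solvable for all local complete intersections of dimension $N$ if and only if $p^2\nmid N$.
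\item A connected semisimple group $H$ acts with finite kernel on some local complete intersection of dimension $N$ if and only if $p^{d(H)}\mid N$.
\end{enumerate}
\end{corollary}

In the first dimension where solvability can fail, it fails for just one algebra.

\begin{theo}\label{extremal}
Let $p>0$. A local complete intersection of dimension $p^2$ with non-solvable $G$ is isomorphic to $\K[x,y]/(x^p,y^p)$.
\end{theo}

Beyond complete intersections, the role of $\dim S$ passes to the Hilbert--Samuel multiplicity $e(I)$ of the ideal $I$. The two numbers agree when $\delta=0$.

\begin{theo}\label{almost}
Let $p>0$ and $\delta=1$, and assume that $l\ge3$ or $p=2$. If $G$ is not solvable, then it has a representation $M$ with solvable kernel such that $\dim M\ge2$ and $p^{\dim M-1}$ divides $e(I)$.
\end{theo}

Theorems \ref{main} and \ref{almost} together give the counterpart of Theorem~\ref{schulze}.

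\begin{corollary}\label{schulze-p}
Let $p>0$ and $p\nmid e(I)$. If $\delta<\min(l-1,2)$, or if $p=2$ and $\delta<2$, then $G$ is solvable.
\end{corollary}

These bounds on $\delta$ cannot be raised for any $p$, $l$ and $n\ge2$; see Example~\ref{sharp-delta}. A version of Yau's theorem follows in Corollary~\ref{yau}. Our results concern the group only. For $p>0$ its solvability does not imply that of $\Der S$, as $\K[x]/(x^p)$ shows for odd $p$, and we make no claim about $\Der S$.

The proof of Theorem~\ref{main} lifts only a torus from $S$ to $R$. We pass to initial forms with respect to a Rees valuation of $I$. The relations of highest weight then become polynomials in elements of degree at most $1/l$, which generate a non-trivial finite field extension. The group moves this extension inside a fixed finite extension, and this forces it to be purely inseparable.

Halperin's name is also attached to a different conjecture, on derivations of negative degree. G.~Ma \cite{Ma} recently proved it, for $p=0$ and for $p>\dim S$, by studying ramification over the algebra generated by the relations. We work over the same algebra, but with other valuations, and do not use his theorem. The rescaling of curves in Section~\ref{sec-almost} is related to an argument of B.~Chen, Z.~Liu, S.~S.-T.~Yau and H.~Zuo \cite{CLYZ}.

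\section{Solvability of complete intersections}\label{sec-ci}

Put $V=\mm/\mm^2$ and $W=I/\mm I$. In this section $p$ may be zero.

\begin{lemma}\label{lift}
Every $g\in G$ lifts to an automorphism $\tilde g$ of $R$ preserving $I$. The induced operators on $V$ and $W$ depend only on $g$, and they make $V$ and $W$ rational $G$-modules.
\end{lemma}
\begin{proof}
Let $\tilde gx_i\in\mm$ be any representative of $g(x_i+I)$. Since $I\subset\mm^2$, this substitution is invertible on $V$, so it is an automorphism of $R$. It lifts $g$ and therefore preserves $I$. Two lifts agree modulo $I$ on $\mm$, hence modulo $\mm I$ on $\mm^2\supset I$. The representatives can be chosen linearly in $g(x_i+I)$, and $R/\mm I$ is finite-dimensional, so the action is rational.
\end{proof}

Let $T$ be a maximal torus of $G$. We identify it with its image in the reductive quotient $\bar G=G/R_u(G)$. Choose the coordinates $x_i$ so that their images in $S$ are eigenvectors of $T$. Then $T$ acts diagonally on $R$ and preserves $I$. As $\mm I$ contains a power of $\mm$, we can choose polynomial eigenvectors $f_1,\ldots,f_{n+\delta}\in I$ whose classes form a basis of $W$. They generate $I$.

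Let $\beta$ be a root of $\bar G$. By \emph{weights} we mean the integer weights of the coroot $\beta^\vee\colon\K^\times\to T$. The coroot extends to a homomorphism $\SL_2\to\bar G$. Simple $G$-modules are $\bar G$-modules, and so they are $\SL_2$-modules. Some element $s_\beta\in G$ normalizing $T$ inverts $\beta^\vee$. Hence the weights of any $G$-module are symmetric about zero.

Denote by $w_i$ the weight of $x_i$ and by $d_j$ the weight of $f_j$. Put $\mu=\max d_j$, and let $U=U_\beta\subset W$ be the space of weight $\mu$. Let $x^+$ be the collection of variables of positive weight. For $f\in R$, write $f^+$ for the result of setting all other variables equal to zero. Note that $f_j^+=0$ if $d_j\le0$.

\begin{lemma}\label{weights}
\begin{enumerate}
\item We have $\mu>0$, and $\mu\ge lw_i$ for all $i$.
\item The algebra $\K[x^+]$ is finite over the subalgebra generated by the $f_j^+$.
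\item If $\delta\le1$, there are as many positive $d_j$ as positive $w_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The torus acts faithfully on $S$, so some $w_i$ is non-zero, and by symmetry some $w_i$ is positive. Since $S$ is finite-dimensional, for each $i$ some $f_j$ contains a monomial $x_i^a$. Here $a\ge l$ and $d_j=aw_i$, which gives (1).

The algebra $\K[\![x^+]\!]/(f_j^+)$ is a quotient of $S$, and the $f_j^+$ are homogeneous for a positive grading. This gives (2). It follows that there are at least as many positive $d_j$ as positive $w_i$. The same holds for negative and for zero weights, by setting the remaining variables equal to zero. The three excesses add up to $\delta$, and the first two are equal by symmetry. This gives (3).
\end{proof}

\begin{definition}\label{defM}
Let $M$ be the $G$-submodule of $W$ generated by the spaces $U_\beta$ for all roots $\beta$ of $\bar G$.
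\end{definition}

\begin{lemma}\label{kernel}
The kernel of the action of $G$ on $M$ is solvable. If $G$ is solvable, then $M=0$, and otherwise $\dim M\ge2$.
\end{lemma}
\begin{proof}
The image $H$ of the kernel in $\bar G$ is a closed normal subgroup acting trivially on the composition factors of $M$. Every coroot has a non-zero weight in $M$, so $H$ contains no simple factor of $\bar G$. Hence $H^\circ$ is a central torus. The finite normal subgroup $H/H^\circ$ of the connected group $\bar G/H^\circ$ is central. Thus $H$ is solvable, and so is the kernel.

Finally, $G$ is solvable if and only if $\bar G$ has no roots. If $\beta$ is a root, then $M$ contains $U\oplus s_\beta U$.
\end{proof}

We now introduce the valuations; see \cite[Chapters 8, 10 and 11]{HS} for background. Let $(z_1,\ldots,z_n)$ be a minimal reduction of $I$, that is, an ideal in $I$ with $I^{k+1}=(z_1,\ldots,z_n)I^k$ for some $k$. It equals $I$ when $\delta=0$. The ring $R$ is free of rank $e(I)$ over $P=\K[\![z_1,\ldots,z_n]\!]$. Let $\nu$ run over the extensions to $\Frac R$ of the order valuation of $P$, normalized by $\nu(z_i)=1$. These are the Rees valuations of $I$. They are non-negative on $R$ and positive on $\mm$, and $\nu(I)=1$.

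Let $\gr_\nu$ be the associated graded ring of $\Frac R$. Its component of degree $a\in\mathbb Q$ is $\{\nu\ge a\}/\{\nu>a\}$. Let $\Omega_\nu$ be its field of fractions. Since $\nu(\mm I)>1$, taking classes in degree one defines a linear map
\[
 W\to\gr_\nu,\qquad f\mapsto\bar f .
\]
The classes $\bar z_1,\ldots,\bar z_n$ are algebraically independent. The algebra $\K[\overline W]$ is finite over $\K[\bar z]$ by the definition of a reduction. The degree $N_\nu=[\Omega_\nu:\K(\bar z)]$ is the product of the ramification index and the residue degree of $\nu$. The valuation ring of the order valuation of $P$ is excellent, so its integral closure in $\Frac R$ is finite over it. The fundamental equality \cite[Chap.~I, \S4]{Serre} therefore gives
\begin{equation}\label{sum}
 e(I)=\sum_\nu N_\nu .
\end{equation}
It thus suffices to prove our divisibility statements for each $N_\nu$. Fix $\nu$ and a root $\beta$.

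\begin{lemma}\label{top}
Let $g\in G$ satisfy $\overline{gU}\ne0$. There are elements $y_i\in\gr_\nu$, indexed by the variables of positive weight and not all zero, such that $y_i$ is homogeneous of degree $w_i/\mu\le1/l$ and
\begin{equation}\label{topeq}
 f_j^+(y)=\overline{gf_j}\quad\text{if }d_j=\mu,\qquad
 f_j^+(y)=0\quad\text{if }d_j<\mu .
\end{equation}
In particular, the algebra $A_g=\K[y]$ contains $\K[\overline{gU}]$ and is finite over it.
\end{lemma}
\begin{proof}
Choose a lift $\tilde g$ and put
\[
 c=\min_{w_i>0}\frac{\nu(\tilde gx_i)}{w_i}>0 .
\]
For $w_i>0$, let $y_i$ be the class of $\tilde gx_i$ in degree $cw_i$. Some $y_i$ is non-zero. For $w_i\le0$ we have the strict inequality $\nu(\tilde gx_i)>cw_i$. Since $\tilde gf_j=f_j(\tilde gx)$, it follows that $\nu(\tilde gf_j)\ge cd_j$, and that the class of $\tilde gf_j$ in degree $cd_j$ is $f_j^+(y)$.

By Lemma~\ref{weights}(2), some $f_j^+(y)$ is non-zero. For this $j$ we have $c\mu\ge cd_j=\nu(\tilde gf_j)\ge1$. On the other hand, by assumption $\nu(\tilde gf_j)=1$ for some $j$ with $d_j=\mu$, so $c\mu\le1$. Thus $c=1/\mu$. This gives the first equality in \eqref{topeq}. The second holds because $cd_j<1\le\nu(\tilde gf_j)$ when $d_j<\mu$. The remaining claims follow from Lemma~\ref{weights}.
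\end{proof}

We fix one choice of the $y_i$ for each such $g$. The \emph{denominators of $A_g$} are the denominators, in lowest terms, of the numbers $w_i/\mu$ with $y_i\ne0$. They are all at least $l$.

\begin{lemma}\label{divide}
Let $p>0$, $\delta\le1$ and $M\ne0$, and let $q>1$ be a power of $p$. Suppose that for each root $\beta$ there is a Zariski dense set of elements $g\in G$ such that $\overline{gU_\beta}\neq0$ and all denominators of $A_g$ are divisible by $q$. Then $q^{\dim M-\delta}$ divides $N_\nu$.
\end{lemma}
\begin{proof}
By density, $M$ is spanned by finitely many spaces $gU_\beta$ with $g$ as in the statement. Let $Y$ be the set of all non-zero elements $y_i$ attached to these spaces. Put $C=\K[\overline W,Y]\subset\gr_\nu$ and $r=\dim M-\delta$. Then $C$ is a graded domain of dimension $n$, finite over $\K[\bar z]$. By \eqref{topeq}, the ideal $(Y)$ of $C$ contains $\overline M$. Therefore
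\[
 \dim C/(Y)\le\dim W-\dim M=n-r .
\]

Let $a$ be the product of the numerators of the degrees of the elements of $Y$. It is prime to $p$, and $b=a/q$ is an integer multiple of each of these degrees. By prime avoidance there are linear combinations $h_1,\ldots,h_r$ of the elements $y^{b/\deg y}$, $y\in Y$, with $\dim C/(h_1,\ldots,h_r)=n-r$. Complete them to a homogeneous system of parameters by $h_{r+1},\ldots,h_n\in\overline W$.

Compute the leading coefficient of the pole at $1$ of the Hilbert series of $C$, first over $\K[h]$ and then over $\K[\bar z]$. This gives
\[
 [\Frac C:\K(h)]=b^r\,[\Frac C:\K(\bar z)] .
\]
The left side is an integer, so $q^r$ divides $[\Frac C:\K(\bar z)]$. This number divides $N_\nu$.
\end{proof}

If $\delta=0$, the map $f\mapsto\bar f$ is injective, and we identify $W$ with its image. Then $\K(W)=\K(\bar z)$, and $A_g$ is defined for every $g\in G$.

\begin{proposition}\label{insep}
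Let $\delta=0$. For all $g$ in a Zariski dense subset of $G$, the field $\Frac A_g$ is purely inseparable over $\K(gU)$. For $p=0$ this means that the two fields coincide.
\end{proposition}
\begin{proof}
We begin with a remark on degrees. Let $W=U_1\oplus\cdots\oplus U_s$, and let $E_i\subset\Omega_\nu$ be a finite extension of $\K(U_i)$. Since $\K$ is algebraically closed, $E_1\otimes_\K\cdots\otimes_\K E_s$ is a domain. Inverting the non-zero elements of $\K[W]$ gives a domain of finite dimension over $\K(W)$, that is, a field. This field maps isomorphically onto the compositum of the $E_i$. Hence
\begin{equation}\label{disjoint}
 [E_1\cdots E_s:\K(W)]=\prod_i[E_i:\K(U_i)] .
\end{equation}

Let $E_g$ be the separable closure of $\K(gU)$ in $\Frac A_g$. The compositum $\K(W)E_g$ lies in the separable closure of $\K(W)$ in $\Omega_\nu$. A finite separable extension has only finitely many intermediate fields, and $G$ is irreducible. So there is a dense subset $D\subset G$ on which $\K(W)E_g$ is one and the same field $E$. Put $m=[E:\K(W)]$. By \eqref{disjoint}, we have $[E_g:\K(gU)]=m$ for all $g\in D$.

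Fix $g\in D$. The condition $gU\cap g'U=0$ is open in $g'\in G$, and it holds for $g'=gs_\beta$. Hence it holds for some $g'\in D$. Then \eqref{disjoint} gives
\[
 m=[\K(W)E_gE_{g'}:\K(W)]=m^2 .
\]
Thus $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{kernel} we may assume that $\bar G$ has roots. Let $\beta$ be one of them, and let $g$ be as in Proposition~\ref{insep}. For each non-zero generator $y_i$ of $A_g$ there is a power $Q$ of $p$ with $y_i^Q\in\K(gU)$. This element is integral over the polynomial ring $\K[gU]$, so it lies in that ring and has integer degree. Thus the denominators of $A_g$ are powers of $p$. They are at least $l$, so they are divisible by $q$. By Lemma~\ref{divide} and \eqref{sum}, the number $q^{\dim M}$ divides $e(I)=\dim S$.
\end{proof}

For $p=0$ the same argument makes the denominators equal to $1$. This is impossible, so in that case $\bar G$ has no roots.

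\section{Almost complete intersections and Yau's theorem}\label{sec-almost}

For $\delta=1$ the initial forms of the relations are algebraically dependent, and the proof of Proposition~\ref{insep} does not apply. We bound the denominators by a different argument, which loses a factor of two.

Assume $p>0$ and $\delta\le1$, and fix a root $\beta$. By Lemma~\ref{weights} we may number the variables and the relations so that those of positive weight are $x_1,\ldots,x_k$ and $f_1,\ldots,f_k$. The map
\[
 F=(f_1^+,\ldots,f_k^+)\colon\K^k\to\K^k
\]
is finite. Let $Q$ be the largest power of $p$ dividing $\mu$.

Recall that the simple $\SL_2$-module $L(m)$ of highest weight $m$ is the submodule generated by $X^m$ in the space of forms in $X,Z$; see \cite[II.2]{Jantzen}. Its weights are the numbers $m-2j$ with $\binom mj\ne0$ in $\K$. In particular, $\mu-2Q$ is a weight of $L(\mu)$.

\begin{proposition}\label{two}
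Let $a\in\K^k$ satisfy $F_j(a)=0$ whenever $d_j<\mu$. If $a_i\ne0$, then $\mu$ divides $2Qw_i$.
\end{proposition}
\begin{proof}
This is clear if $\mu$ is $Q$ or $2Q$. So assume that $d=\mu-2Q$ is positive.

By \cite[Corollary 2.1.9]{CGP}, the subgroup of $G$ contracted to the unity by a cocharacter maps onto the corresponding subgroup of $\bar G$. Hence some $g\in G$ maps to a non-trivial element of the root subgroup of $-\beta$ and satisfies
\[
 \lim_{t\to0}\beta^\vee(t)^{-1}g\,\beta^\vee(t)=1 .
\]
Then $g-1$ strictly lowers weights in every $G$-module.

The map sending $f\in U$ to the component of weight $d$ of $gf$ is injective. Indeed, it is compatible with submodules and quotients. So it suffices to check this on the composition factors of $W$, and then on their composition factors over $\SL_2$. Among the latter only $L(\mu)$ has the weight $\mu$, and there the claim holds because $\binom\mu Q\ne0$.

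Choose the lift $\tilde g$ so that each $\tilde gx_i-x_i$ is a linear combination of non-constant monomials of weight less than $w_i$. Separating weight components, we can write $\tilde gf_j=f_j+\sum_m\rho_{jm}f_m$, where $\rho_{jm}$ involves only monomials of weight less than $d_j-d_m$. Note that $(\tilde gx_i)^+=0$ if $w_i\le0$. Setting the variables of non-positive weight equal to zero, we obtain
\[
 F(\varphi(x))=(1+\rho^+(x))F(x),\qquad\text{where }\varphi_i=(\tilde gx_i)^+ .
\]
Here $\varphi$ is a unitriangular polynomial automorphism of $\K^k$ fixing $0$, and $\rho^+$ is a strictly triangular $k\times k$ matrix of polynomials. Thus
\begin{equation}\label{sigma}
 F(x)=\sigma(x)F(\varphi^{-1}(x))
\end{equation}
for an invertible polynomial matrix $\sigma$ with $\sigma(0)=1+\rho^+(0)$.

By the injectivity above, the block of $\sigma(0)$ with rows of weight $\mu$ and columns of weight $d$ has independent rows. So there is a vector $c\in\K^k$, with $c_m=0$ for $d_m\ne d$, such that $(\sigma(0)c)_j=F_j(a)$ whenever $d_j=\mu$.

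Write $t\cdot x=(t^{w_1}x_1,\ldots,t^{w_k}x_k)$. Consider the following $k$ equations in $(t,x)\in\K^{k+1}$:
\[
 F_j(x)=t^{d(\mu-d_j)}\bigl(\sigma(t^d\cdot x)\,c\bigr)_j,\qquad j=1,\ldots,k .
\]
At $t=0$ they read $F(x)=F(a)$ and have finitely many solutions. By Krull's theorem, the solution set contains an irreducible curve $\Gamma$ through $(0,a)$ on which $t$ is not identically zero.

On $\Gamma$ we have $F(t^d\cdot x)=t^{d\mu}\sigma(t^d\cdot x)c$. By \eqref{sigma}, for $t\ne0$ the point $b=t^{-\mu}\cdot\varphi^{-1}(t^d\cdot x)$ lies in the finite set $F^{-1}(c)$. So $b$ is constant on $\Gamma$, and
\[
 t^{dw_i}x_i=\varphi_i(t^\mu\cdot b)\quad\text{on }\Gamma .
\]
The right side is a polynomial in $t^\mu$. In the local ring of $\Gamma$ at $(0,a)$, the function $x_i$ is a unit and $t$ is a non-zero non-unit. Comparing the powers of $t$ on the two sides gives $\mu\mid dw_i$. Hence $\mu\mid2Qw_i$.
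\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Fix $\nu$ and $\beta$. The kernel of $W\to\overline W$ has dimension at most one, and $U$ generates a submodule of dimension at least two. So $\overline{gU}\ne0$ for all $g$ in a non-empty open subset of $G$.

Take such a $g$, and let $y_i$ be a non-zero generator of $A_g$. Some $\K$-algebra homomorphism $A_g\to\K$ does not kill $y_i$. By \eqref{topeq}, it sends $y$ to a point $a$ as in Proposition~\ref{two}. Thus the denominators of $A_g$ divide $2Q$. They are at least $l$, and $l\ge3$ or $p=2$, so they are divisible by $p$. Now apply Lemma~\ref{divide} with $q=p$, together with \eqref{sum} and Lemma~\ref{kernel}.
\end{proof}

Let $J(f)$ be the ideal generated by the partial derivatives of $f\in\mm^2$. The ideal $(f,J(f))$ has at most $n+1$ generators, so Theorems \ref{main} and \ref{almost} give the following.

\begin{corollary}\label{yau}
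Let $p>0$ and $I=(f,J(f))$, and suppose that the moduli algebra $S=R/I$ is finite-dimensional. Then $(\Aut S)^\circ$ is solvable in each of the following cases:
\begin{enumerate}
\item $f\in J(f)$ and $p^2\nmid\dim S$;
\item $f\in\mm^4$ and $p\nmid e(I)$.
\end{enumerate}
\end{corollary}

In case (1) one first passes to a minimal presentation of $S$. The polynomial $x^{p+1}+y^{p+1}$ shows that neither divisibility condition can be dropped. We do not settle the case of series of order at most three with $f\notin J(f)$.

\section{The extremal algebra and the global case}

Let $S$ be a local complete intersection and $\beta$ a root of $\bar G$. Denote by $S_+$, $S_0$ and $S_-$ the quotients of $S$ obtained by keeping only the variables of positive, zero and negative weight, respectively. By the proof of Lemma~\ref{weights}(3), they are complete intersections, defined by the relations whose weights have the corresponding sign.

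\begin{lemma}\label{product}
We have $\dim S=(\dim S_+)^2\dim S_0$.
\end{lemma}
\begin{proof}
Let $\mathfrak a\subset(x^+)$ be the ideal generated by the $f_j$ with $d_j>0$. Let $R'$ be the ring of power series in the variables of non-positive weight. These variables form a system of parameters of the Cohen--Macaulay ring $R/\mathfrak a$. So $R/\mathfrak a$ is free of rank $\dim S_+$ over $R'$, with a basis of monomials. Its weights are therefore bounded above, and the variables $x^+$ are nilpotent in it.

Hence $(x^+)$ is the only minimal prime of $\mathfrak a$, and its multiplicity is $\dim S_+$. The associativity formula for multiplicities, applied to the remaining $f_j$, gives
\[
 \dim S=\dim S_+\cdot\dim S/(x^+) .
\]
The same argument with the signs reversed gives $\dim S/(x^+)=\dim S_-\cdot\dim S_0$. Finally, $\dim S_+=\prod_{d_j>0}d_j/\prod_{w_i>0}w_i$. This equals $\dim S_-$ by the symmetry of weights.
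\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
Choose a root $\beta$. By Theorem~\ref{main} and Lemma~\ref{kernel}, we have $\dim M=2$. So $\dim U=1$, and the weights of $M$ are $\pm\mu$. Since $\mu-2Q$ is one of them, $\mu=Q$ is a power of $p$. As $\mu\ge2$, the number $c=\mu/p$ is a power of $p$ as well, possibly $1$.

Fix $\nu$, and take $g$ as in Proposition~\ref{insep}. The algebra
\[
 B=\K[x^+]/(f_j^+ : d_j<\mu)
\]
is free of rank $\dim S_+$ over the polynomial ring generated by the relation of weight $\mu$. By \eqref{topeq} it maps onto $A_g$. The rank of $A_g$ over $\K[gU]$ is a power of $p$. It exceeds $1$, because $A_g$ has non-zero elements of non-integer degree. Lemma~\ref{product} now forces $\dim S_+=p$ and $S_0=\K$, and both ranks are equal to $p$. Hence $B\cong A_g$. Since $I\subset\mm^2$, no variable has weight zero, and no relation among the $y_i$ has a linear term. In particular, all $y_i$ are non-zero.

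We have $y_i^p\in\K[gU]$. So the positive weights of $V$ are $w_i=a_ic$, with integers $1\le a_i\le p/2$. Let $a$ be the largest $a_i$. The weights $ac,(a-2)c,\ldots,-ac$ of $L(ac)$ occur in $V$, and zero does not. Thus $a$ is odd, and some $a_i$ equals $1$, say $a_1$.

The homogeneous components of the one-dimensional graded domain $A_g$ have dimension at most one. So each $y_i$ is proportional to $y_1^{a_i}$. As no relation has a linear term, $x_1$ is the only variable of positive weight.

Therefore $n=2$, the variables have weights $\pm c$, and the relations have weights $\pm pc$. The relations are then $x_1^p$ and $x_2^p$, each multiplied by a polynomial in $x_1x_2$. Both factors are units of $R$ because $S$ is finite-dimensional. Hence $I=(x_1^p,x_2^p)$.
\end{proof}

The reduction of the global case to the local one in \cite[Section 4]{Per} works in any characteristic.

\begin{corollary}\label{global}
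Let $p>0$, and let $S=\K[x_1,\ldots,x_n]/(f_1,\ldots,f_n)$ be finite-dimensional, with local factors $S_1,\ldots,S_s$. Then $(\Aut S)^\circ$ has a representation $M$ with solvable kernel such that $p^{\dim M}$ divides $\prod_i\dim S_i$. The group $(\Aut S)^\circ$ is solvable if no $\dim S_i$ is divisible by $p^2$, and in particular if $\dim S<p^2$.
\end{corollary}
\begin{proof}
A connected group fixes each of the finitely many primitive idempotents, so $(\Aut S)^\circ=\prod_i(\Aut S_i)^\circ$. Each $S_i$ is a local complete intersection. Apply Theorem~\ref{main} to its minimal presentation, with $l=2$, and take the direct sum of the resulting modules.
\end{proof}

\section{Automorphism subgroups and sharpness of the bounds}

\begin{proof}[Proof of Corollary \ref{optimal}]
For all $v\ge0$ and $r\ge1$, the group $\GL_v$ acts faithfully on the complete intersection
\[
 \K[x_1,\ldots,x_v,t]/(x_1^p,\ldots,x_v^p,t^r),
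\]
which has dimension $p^vr$. Taking $v=2$ and using Theorem~\ref{main}, we get (1). Taking $v=d(H)$ gives the sufficiency in (2).

Conversely, let $H$ act with finite kernel on a local complete intersection of dimension $N$. The kernel of $H$ on the module $M$ of Theorem~\ref{main} is a normal subgroup with solvable unity component, so it is finite. Hence $d(H)\le\dim M$, and $p^{d(H)}$ divides $N$.
\end{proof}

For arbitrary $l$, the algebra $\K[x_1,\ldots,x_n]/(x_1^q,\ldots,x_n^q)$ with $n\ge2$ satisfies $\dim S=q^{\dim M}$. So the dependence on $l$ in Theorem~\ref{main} is exact as well.

\begin{example}\label{sharp-delta}
Let $n\ge2$, and let $q\ge l$ be a power of $p$. The ideal
\[
 I=(x_1,x_2)(x_1^q,x_2^q)+(x_3^{q+1},\ldots,x_n^{q+1})\subset\mm^l
\]
is stable under $\GL_2$. It has $\delta=2$, and $e(I)=(q+1)^n$ is prime to $p$. The ideal $(x_1,x_2)^2+(x_3^2,\ldots,x_n^2)$ is also stable under $\GL_2$. It has $l=2$, $\delta=1$ and multiplicity $2^n$. Thus Corollary~\ref{schulze-p} is sharp in every case.
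\end{example}

\begin{example}
The exponent in Theorem~\ref{almost} cannot be raised. Let $p\ge5$ and $n\ge7$, put $h=x_1^2+\cdots+x_n^2$, and let $I=(x_1^p,\ldots,x_n^p,h^2)$. Since $x_n^{2p}=h^p-\sum_{i<n}x_i^{2p}$, the ideal $(x_1^p,\ldots,x_{n-1}^p,h^2)$ is a reduction of $I$. Hence $e(I)=4p^{n-1}$. The group $\SO_n$ acts faithfully on $S$, and $d(\SO_n)=n$. In particular $\delta\neq0$ by Theorem~\ref{main}, so $\delta=1$.
\end{example}

One might hope to replace $M$ in Theorem~\ref{main} by the sum of all composition factors of $I/\mm I$ of dimension greater than one. Our last example shows that this is not possible.

\begin{example}
Let $p=3$, and let $\SL_2$ act on pairs of binary forms
\[
 Y=aX^3+bX^2Z+cXZ^2+dZ^3,\qquad u=u_1X+u_2Z .
\]
The linear form $t=bX-cZ$ is a covariant of $Y$, because $\partial_XY=-Zt$ and $\partial_ZY=Xt$. The quartic $Yt-u^4$ has only four non-zero coefficients:
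\[
 e_1=ab-u_1^4,\quad e_2=b^2-ac-u_1^3u_2,\quad e_3=bd-c^2-u_1u_2^3,\quad e_4=-cd-u_2^4 .
\]
They generate an $\SL_2$-stable ideal $J$ of $\K[a,b,c,d,u_1,u_2]$. Put $\Delta=bu_2+cu_1$. Then
\[
 ce_1+be_2=b^3-u_1^3\Delta,\qquad ce_3+be_4=-c^3-u_2^3\Delta .
\]
It follows that $\Delta^3=b^3u_2^3+c^3u_1^3$ lies in $J$, and then so do $b^9$ and $c^9$. Therefore $I=J+(a^9,d^9)$ is $\SL_2$-stable, and its only zero is the origin.

Give $a,b,c,d$ degree $2$ and $u_1,u_2$ degree $1$. The complete intersection $S$ defined by $I$ then has
\[
 \dim S=4^4\cdot18^2/2^4=2^6\cdot3^4 .
\]
The weights of $\SL_2$ on the six-dimensional space $I/\mm I$ are $\pm2$, $\pm4$ and $\pm27$. So $I/\mm I$ has no one-dimensional composition factor, yet $3^6$ does not divide $\dim S$.
\end{example}

\end{document}
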